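\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{Undecidability of PI-equivalence\\ for finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}

\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{{\sc Proof: }}{\hfill\ensuremath{\square}\smallskip}

\begin{document}
\maketitle

\begin{abstract}
  Over every infinite field, we construct a finite-dimensional
  nonassociative algebra $B$ such that no algorithm decides whether a
  given finite-dimensional algebra has the same polynomial identities
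  as $B$. In characteristic zero, the problem is undecidable already
  within one pencil of algebras of fixed dimension. We also show that
  isomorphism of finitely generated matrix algebras over polynomial
  rings is undecidable in every characteristic, and that the
  codimension sequence of a finite-dimensional algebra need not be
  holonomic.
\end{abstract}

\section*{Introduction}

Two algebras are PI-equivalent if they satisfy the same polynomial
identities, that is, if they generate the same variety. Recognizing
this from the multiplication tables is a basic question of PI-theory.

For finite algebras, and so for finite-dimensional algebras over a
finite field, there is an algorithm \cite{kalicki}. Over an
algebraically closed field, Razmyslov proved that PI-equivalent
finite-dimensional prime algebras are isomorphic
\cite[\S5]{razmyslov}, which reduces their case to the solvability of
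a system of polynomial equations. See \cite{BY,BMDY} for graded and
finite versions of his theorem.

For arbitrary finite-dimensional algebras over an infinite field,
neither argument applies. The relatively free algebras are in general
infinite-dimensional, and the identities need not have a finite basis,
see the survey \cite{drensky}. To our knowledge, the existence of an
algorithm has remained open in this case.

We show that there is none, whatever the infinite field. One of the two
algebras can be fixed, the structure constants can be taken in
$\{0,1,-1\}$, and the algebras can be taken commutative or
anticommutative (Proposition \ref{main}). In particular, a single
finite-dimensional algebra can generate a variety with undecidable
membership problem for finite-dimensional algebras. In characteristic
zero, PI-equivalence remains undecidable in a fixed dimension
(Proposition \ref{pencil}). Our algebras are not associative, Lie or
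Jordan algebras, and we claim nothing about PI-equivalence within those
classes.

\bigskip

We first attach an algebra to any system of operators depending
linearly on a vector, and express its identities through the relations
of the system. We then build systems from a counter machine and from a
Diophantine equation. The last two sections apply these systems to
matrix algebras and to generating series.

The closest earlier work concerns associative algebras of matrices over
polynomial rings. Belov, Borisenko and Latyshev \cite{BBL} described the
monomial ones by exponential Diophantine equations. In characteristic
zero, this yields an undecidable isomorphism problem and transcendental
Hilbert series. Section \ref{sec-dioph} adapts their idea. Chilikov and
Belov \cite{CB} showed that the solutions of these equations have an
effective description in positive characteristic, so another mechanism
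is needed there. We use counter machines, a classical tool for word
problems in varieties \cite{KS}. Writing the moves of such a machine as
binomials is familiar from Mayr and Meyer \cite{MM}.

\section{Operator systems}

Let $k$ be a field and fix $\eps\in\{1,-1\}$. Except in Section
\ref{sec-matrix}, an algebra is a vector space over $k$ with one
bilinear product.

A generic element of a finite-dimensional space is an element whose
coordinates are indeterminates. For a finite-dimensional algebra $A$,
let $\Id(A)$ be the set of nonassociative polynomials that vanish on
independent generic elements of $A$. If $k$ is infinite, these are the
usual identities of $A$. For any $k$, the multilinear elements of
$\Id(A)$ are the usual multilinear identities.

\subsection{Relations}

Fix a finite-dimensional space $N$ and an integer $r\geq1$.

\begin{defi}
  A system is a finite-dimensional space $M$ together with linear maps
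  $a_1,\dots,a_r:N\to\End(M)$, called its letters. Operators act on the
  right.
\end{defi}

Let $\FF$ be the free unital associative algebra on the symbols
$a_j(x)$, where $1\leq j\leq r$ and $x$ runs through a countable set of
variables. Its monomials are called words. Replace the variables by
independent generic elements of $N$, and let $k[\xi]$ be the polynomial
ring in all their coordinates. Then $\FF$ acts on $k[\xi]\otimes M$.

\begin{defi}
  The ideal of relations $\Rel(M)\subset\FF$ is the kernel of this
  action.
\end{defi}

It is a two-sided ideal, graded by the length of words, and
\begin{equation}
  \label{sum}
  \Rel(M\oplus M')=\Rel(M)\cap\Rel(M').
\end{equation}
An element of $\FF$ is multilinear if all its words involve the same
variables, each exactly once.

\subsection{Associated algebra}

We first define an algebra $P$ that depends only on $N$, $r$ and
$\eps$. As a space,
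\begin{equation*}
  P=ke_1\oplus ke_2\oplus ke_3\oplus N\oplus
  \bigoplus_{j=1}^{r}\bigoplus_{t=1}^{r+2}N_{j,t},
\end{equation*}
where $N_{j,t}$ is a copy of $N$. We write $n_{j,t}$ for the copy of
$n\in N$. We say that $N$ has depth $0$ and $N_{j,t}$ has depth $t$.
The products are
\begin{align*}
  e_1e_2&=e_3,\\
  n\,e_1&=n_{1,1}+\dots+n_{r,1},\\
  n_{j,t-1}\,e_1&=n_{j,t}\qquad(2\leq t\leq r+2,\ t\neq j+2),\\
  n_{j,j+1}\,e_3&=n_{j,j+2}.
\end{align*}
They are extended by $yx=\eps xy$, and all other products of summands
are zero.

\begin{defi}
  For a system $M$, the algebra $\Alg(M)$ is $P\oplus M$, where $P$ is
  a subalgebra and
  \begin{equation*}
    m\,n_{j,r+2}=\eps\,n_{j,r+2}\,m=m\,a_j(n)
    \qquad(m\in M,\ n\in N).
  \end{equation*}
  All other products of $M$ with a summand, including $M$ itself, are
  zero.
\end{defi}

This algebra satisfies $yx=\eps xy$, and $M$ is an ideal of square zero
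with quotient $P$.

\subsection{Identities}

\begin{prop}
  \label{forward}
  To each nonassociative polynomial $f$ one can attach a finite set
  $W(f)\subset\FF$ such that, for every system $M$,
  \begin{equation*}
    f\in\Id(\Alg(M))\iff f\in\Id(P)\text{ and }W(f)\subset\Rel(M).
  \end{equation*}
  If $f$ is homogeneous of degree $n$, the length $L$ of any word
  occurring in $W(f)$ satisfies
  \begin{equation}
    \label{length}
    L+1\leq n\leq(2r+5)L+1.
  \end{equation}
  In particular, $\Rel(M)\subset\Rel(M')$ implies
  $\Id(\Alg(M))\subset\Id(\Alg(M'))$.
\end{prop}
\begin{proof}
  Give each variable $x$ a generic value $x_P+x_M$. Since $M$ is an
  ideal of square zero, the value of $f$ is
  \begin{equation*}
    f(x_P)+\sum_x x_MD_x.
  \end{equation*}
  Here $D_x$ is a linear combination of products $R(g_1)\cdots R(g_L)$,
  where the $g_l$ are the submonomials met on the way from an
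  occurrence of $x$ to the root of a monomial of $f$, and $R(g)$ is
  right multiplication by $g(x_P)$. This expression does not depend on
  $M$. As the $x_M$ are independent generic elements, $f$ is an
  identity if and only if $f(x_P)=0$ and every $D_x$ is zero.

  We have $R(g)=\sum_j a_j(g^{(j)})$, where $g^{(j)}$ is the component
  of $g(x_P)$ in $N_{j,r+2}$. Let $x_\alpha$ denote the components of
  $x_P$ in the various copies of $N$. These are independent generic
  elements of $N$. The sum of the copies of $N$ is an ideal of $P$ of
  square zero, on which the $e_i$ act by sums of the identifications
  between copies. Hence $g^{(j)}$ is a linear combination of the
  $x_\alpha$, whose coefficients are polynomials in the coordinates of
  the $x_P$ along $e_1,e_2,e_3$.

  Take the $x_\alpha$ as variables of $\FF$. We obtain
  $D_x=\sum_\mu\mu\,w_{x,\mu}$, where $\mu$ runs through the monomials
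  in the coordinates along $e_1,e_2,e_3$, and $w_{x,\mu}\in\FF$ does
  not depend on $M$. So $D_x=0$ if and only if all $w_{x,\mu}$ belong
  to $\Rel(M)$. Let $W(f)$ be the set of the $w_{x,\mu}$.

  Finally, a nonzero term of $g^{(j)}$ is obtained from one $x_\alpha$
  by at most $r+2$ multiplications by elements of the subalgebra
  spanned by the $e_i$. In that subalgebra, products of three factors
  vanish. So $1\leq\deg g\leq 2r+5$. Since
  $n=1+\sum_l\deg g_l$, this gives (\ref{length}).
\end{proof}

For the other direction, we need monomials that act as the individual
letters. For $1\leq j\leq r$, let $p_j$ be the left-normed product of
the factors
\begin{equation*}
  x,\ y_1,\dots,y_{j+1},\ (zz'),\ y_{j+2},\dots,y_{r+1}.
\end{equation*}
All the $p_j$ are multilinear in the same $r+4$ variables.

\begin{prop}
  \label{letters}
  For any values of these variables in $\Alg(M)$, there is
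  $\tilde x\in N$ such that, for all $j$,
  \begin{equation*}
    p_j\equiv\tilde x_{j,r+2}\pmod M.
  \end{equation*}
  Every $\tilde x\in N$ is obtained from suitable values in $P$.
\end{prop}
\begin{proof}
  We compute in $P=\Alg(M)/M$. Let $\nu(y)$ be the component of $y$ in
  $N$, let $\zeta(y)$ be its coordinate along $e_1$, and put
  $n=\zeta(y_1)\nu(x)+\eps\zeta(x)\nu(y_1)$.

  The product $xy_1$ is the sum of $\sum_i n_{i,1}$, a multiple of
  $e_3$, and terms of depth at least $2$. Every product with $e_3$ has
  depth at least $3$. Therefore
  \begin{equation*}
    (xy_1)y_2=\zeta(y_2)\sum_{i=1}^r n_{i,2}
    +(\text{terms of depth at least }3).
  \end{equation*}
  Each of the $r$ remaining multiplications raises the depth by one, so
  the terms of depth at least $3$ disappear.

  The passage from depth $j+1$ to depth $j+2$ is made by the factor
  $zz'$, which has no component along $e_1$. It kills the terms with
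  $i\neq j$. It multiplies the term with $i=j$ by the coordinate $\eta$
  of $zz'$ along $e_3$. The formula thus holds with
  \begin{equation*}
    \tilde x=\eta\,\zeta(y_2)\cdots\zeta(y_{r+1})\,n.
  \end{equation*}
  The values $x\in N$, $y_1=\dots=y_{r+1}=z=e_1$ and $z'=e_2$ give
  $\tilde x=x$.
\end{proof}

\begin{prop}
  \label{backward}
  Let $w$ be a multilinear element of $\Rel(M)$. Suppose that
  $a_i(x')\,w\notin\Rel(M')$ for some letter $a_i$ and some variable
  $x'$ absent from $w$. Then $\Alg(M)$ has a multilinear identity that
  fails in $\Alg(M')$, of degree greater than the length of $w$.
\end{prop}
\begin{proof}
  For each variable $x$ of $a_i(x')w$, take a separate set of $r+4$
  variables, and write $p_j[x]$ for $p_j$ in that set. Take one more
  variable $y$. Replace each word $a_{j_1}(x_1)\cdots a_{j_L}(x_L)$ of
  $w$ by the left-normed product of the factors
  \begin{equation*}
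    y,\ p_i[x'],\ p_{j_1}[x_1],\dots,p_{j_L}[x_L].
  \end{equation*}
  This defines a multilinear polynomial $f$.

  Evaluate $f$ in $\Alg(M)$. By Proposition \ref{letters} and
  $PN_{i,r+2}=0$, the element $m=y\,p_i[x']$ lies in $M$. Moreover,
  right multiplication by $p_j[x]$ acts on $M$ as $a_j(\tilde x)$. So
  the value of $f$ is the image of $m$ under $w$, evaluated at the
  vectors $\tilde x$. This is zero.

  In $\Alg(M')$, take $y\in M'$ and all other variables in $P$. The
  value of $f$ is then the image of $y$ under $a_i(x')w$, evaluated at
  arbitrary vectors of $N$. As $a_i(x')w$ is multilinear and is not a
  relation, some such value is nonzero.
\end{proof}

\section{Counter systems}

From now on, $K\subset\NN$ is a complete recursively enumerable set,
for instance the halting set.

\subsection{The machine}

A counter machine has finitely many states and finitely many counters,
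each holding some number of tokens. Every state except the halting
state $h$ carries exactly one instruction, of one of two kinds:
\begin{itemize}
\item add a token to counter $j$ and go to state $q'$;
\item if counter $j$ is not empty, remove a token from it and go to
  $q'$, and otherwise go to $q''$.
\end{itemize}
Every recursively enumerable set is the set of inputs on which some
such machine halts \cite{minsky}. Fix a machine with counters
$3,\dots,d$ and initial state $q_2$ which, started with $a$ tokens in
counter $3$ and none elsewhere, reaches $h$ if and only if $a\in K$.

We add two counters $1$ and $2$, and a reservoir numbered $0$. A rule
$(q,i,i',q',Z)$ means: in state $q$, if the counters in $Z$ are empty,
move a token from $i$ to $i'$ and go to state $q'$. An instruction of
the first kind becomes the rule $(q,0,j,q',\emptyset)$. An instruction
of the second kind becomes the two rules $(q,j,0,q',\emptyset)$ and
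$(q,0,0,q'',\{j\})$. We also add two states $q_0,q_1$ and the rules
\begin{equation*}
  (q_0,1,2,q_1,\emptyset),\qquad(q_1,0,3,q_0,\emptyset),\qquad
  (q_0,0,0,q_2,\{1\}).
\end{equation*}
These move the content of counter $1$ to counter $2$ and copy it to
counter $3$. In every rule, $Z$ contains neither $0$, $i$ nor $i'$.

A configuration is a tuple $(q;n_1,\dots,n_d)$; the reservoir is not
recorded and is regarded as inexhaustible. At most one rule applies to
each configuration, and none applies in state $h$. Put
$\gamma_a=(q_0;a,0,\dots,0)$. The run starting at $\gamma_a$ reaches
$h$ if and only if $a\in K$.

Let $\Gamma_a$ be the set of configurations whose run has a
configuration in common with the run of $\gamma_a$. It has the
following properties.
\begin{itemize}
\item[(i)] If a rule takes $\gamma$ to $\gamma'$, then
  $\gamma\in\Gamma_a$ if and only if $\gamma'\in\Gamma_a$.
\item[(ii)] $\gamma_{a'}\in\Gamma_a$ if and only if $a'=a$.
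\item[(iii)] If $a\notin K$, no element of $\Gamma_a$ has state $h$.
\end{itemize}
Indeed, (i) and (iii) follow from determinism, and (ii) holds because
every rule preserves $n_1+n_2$.

\subsection{The systems $M$ and $M_a$}

Let $N$ have coordinates $\xi_*,\xi_0,\dots,\xi_d$. Let $T$ be the set
of rules together with two more symbols $\tin$ and $\tout$. The letters
are
\begin{equation*}
  b,\qquad s_\tau\ (\tau\in T),\qquad \ell_0,\dots,\ell_d,\qquad c.
\end{equation*}
In the formulas defining a system, we omit the argument of the letter
and of the coordinates. Actions that are not listed are zero.

The system $M$ has a basis formed by $u'$, $u$, the $m_\tau$ for
$\tau\in T$, and one vector $o_q$ for each state $q$. Its letters act
by
\begin{equation*}
  u'b=\xi_*u,\qquad us_\tau=\xi_*m_\tau,\qquad
  m_\tau\ell_i=\xi_im_\tau\quad(i\in I_\tau),\qquad m_\tau c=g_\tau,
\end{equation*}
where
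\begin{equation*}
  \begin{array}{c|c|c}
    \tau & I_\tau & g_\tau\\ \hline
    (q,i,i',q',Z) & \{0,\dots,d\}\setminus Z
      & \xi_io_q-\xi_{i'}o_{q'}\\
    \tin & \{0,1\} & \xi_0o_{q_0}\\
    \tout & \{0,\dots,d\} & \xi_0o_h
  \end{array}
\end{equation*}

For $a\in\NN$, the system $M_a$ has the basis $u',u,v_0,\dots,v_a,o$,
and
\begin{gather*}
  u'b=\xi_*u,\qquad us_{\tin}=\xi_*v_0,\qquad v_ac=\xi_0o,\\
  v_j\ell_0=\xi_0v_j\quad(0\leq j\leq a),\qquad
  v_j\ell_1=\xi_0v_{j+1}\quad(0\leq j<a).
\end{gather*}

\subsection{Comparison of the relations}

\begin{prop}
  \label{nohalt}
  If $a\notin K$, then $\Rel(M)\subset\Rel(M_a)$.
\end{prop}
\begin{proof}
  For a monomial $\mu$ of $k[\xi]$ and $1\leq i\leq d$, let $n_i(\mu)$
  be its total degree in the indeterminates $\xi_i(x)$. Let $\bar\mu$
  be the monomial obtained by replacing each $\xi_i(x)$, for
  $1\leq i\leq d$, by $\xi_0(x)$. Put $v_j=0$ for $j>a$. Define a
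  $k$-linear map $\Phi:k[\xi]\otimes M\to k[\xi]\otimes M_a$ by
  \begin{gather*}
    \Phi(\mu u')=\bar\mu u',\qquad\Phi(\mu u)=\bar\mu u,\\
    \Phi(\mu m_{\tin})=\bar\mu v_{n_1(\mu)},\qquad
    \Phi(\mu m_\tau)=0\quad(\tau\neq\tin),\\
    \Phi(\mu o_q)=
    \begin{cases}
      \bar\mu o&\text{if }(q;n_1(\mu),\dots,n_d(\mu))\in\Gamma_a,\\
      0&\text{otherwise.}
    \end{cases}
  \end{gather*}
  We claim that, for every word $w$, the map $\Phi$ sends $u'w$
  computed in $M$ to $u'w$ computed in $M_a$.

  Both vectors are zero unless $w$ is an initial segment of a word
  \begin{equation*}
    b(x')\,s_\tau(x_0)\,\ell_{i_1}(x_1)\cdots\ell_{i_p}(x_p)\,c(x),
    \qquad i_1,\dots,i_p\in I_\tau,
  \end{equation*}
  where the variables need not be distinct. For a segment that does not
  contain $c$, the claim is immediate. For the whole word, we have
  $u'w=\mu\,g_\tau(x)$ in $M$, with
  \begin{equation*}
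    \mu=\xi_*(x')\xi_*(x_0)\xi_{i_1}(x_1)\cdots\xi_{i_p}(x_p).
  \end{equation*}
  There are three cases.

  If $\tau=(q,i,i',q',Z)$, then
  $u'w=\mu\xi_i(x)o_q-\mu\xi_{i'}(x)o_{q'}$. We have $n_j(\mu)=0$ for
  $j\in Z$, so $\tau$ takes the configuration of the first term to that
  of the second. Both monomials become $\bar\mu\xi_0(x)$ under the bar.
  By (i), $\Phi(u'w)=0$, which is also the value in $M_a$.

  If $\tau=\tout$, then $\Phi(u'w)=0$ by (iii), which is again the
  value in $M_a$.

  If $\tau=\tin$, the configuration of $\mu\xi_0(x)o_{q_0}$ is
  $\gamma_{n_1(\mu)}$. By (ii), $\Phi(u'w)$ is $\bar\mu\xi_0(x)o$ when
  $n_1(\mu)=a$, and zero otherwise. This is the value in $M_a$, and the
  claim is proved.

  By linearity, every element of $\Rel(M)$ kills $u'$ in $M_a$. Now let
  $w\in\Rel(M)$ and let $v$ be a basis vector of $M_a$. There are a
  word $w'$ and a monomial $\mu$ with $u'w'=\mu v$. As
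  $w'w\in\Rel(M)$, we get $\mu\,vw=0$, hence $vw=0$.
\end{proof}

\begin{prop}
  \label{halt}
  If $a\in K$, there is a multilinear $w\in\Rel(M)$ in variables
  $x_0,\dots,x_p$ such that, in $M_a$,
  \begin{equation*}
    uw=\xi_*(x_0)\,\xi_0(x_1)\cdots\xi_0(x_p)\,o.
  \end{equation*}
\end{prop}
\begin{proof}
  Suppose that the run of $\gamma_a$ reaches $h$ after $H$ steps. Take
  $p=a+H+1$ tokens and label them $x_1,\dots,x_p$. Put $a$ of them in
  counter $1$ and the others in the reservoir. Carry out the run,
  choosing at each step which token to move. The reservoir is never
  empty.

  If after $t$ steps the state is $q$ and the token $x_l$ is in place
  $i_l$, put
  \begin{equation*}
    V_t=\xi_*(x_0)\,\xi_{i_1}(x_1)\cdots\xi_{i_p}(x_p)\,o_q.
  \end{equation*}
  For $\tau\in T$ and a token $x_j$, define the word
  \begin{equation*}
    w(t,\tau,x_j)=s_\tau(x_0)
    \Big(\prod_{l\neq j}\ell_{i_l}(x_l)\Big)c(x_j),
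  \end{equation*}
  the product being taken in increasing order of $l$.

  For $0\leq t<H$, let $w_t=w(t,\tau,x_j)$, where $\tau$ is the next
  rule applied and $x_j$ is the token it moves. All the $i_l$ belong to
  $I_\tau$, so $uw_t=V_t-V_{t+1}$ in $M$. Let
  $w_{\tin}=w(0,\tin,x_j)$ and $w_{\tout}=w(H,\tout,x_{j'})$, where
  $x_j$ and $x_{j'}$ are in the reservoir at times $0$ and $H$
  respectively. Then $uw_{\tin}=V_0$ and $uw_{\tout}=V_H$ in $M$. Put
  \begin{equation*}
    w=w_{\tin}-\sum_{t=0}^{H-1}w_t-w_{\tout}.
  \end{equation*}
  This element kills $u$ in $M$. It kills the other basis vectors as
  well, because each of its words begins with a letter $s_\tau$. In
  $M_a$, only $w_{\tin}$ acts nontrivially. It contains exactly $a$
  letters $\ell_1$, which gives the stated value.
\end{proof}

We can now state the main result. Put
\begin{equation*}
  B=\Alg(M),\qquad A_a=\Alg(M\oplus M_a).
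\end{equation*}
The structure constants of these algebras lie in $\{0,1,-1\}$ and do
not depend on $k$. Those of $A_a$ are computable from $a$. The algebra
$B$ is a subalgebra of $A_a$.

\begin{prop}
  \label{main}
  Over every field $k$, the following conditions are equivalent:
  \begin{enumerate}
  \item $a\notin K$;
  \item $\Id(A_a)=\Id(B)$;
  \item $A_a$ and $B$ have the same multilinear identities.
  \end{enumerate}
  Hence, over an infinite field, no algorithm decides whether a
  finite-dimensional algebra, given by structure constants in
  $\{0,1,-1\}$, is PI-equivalent to $B$. No algorithm decides whether it
  belongs to the variety generated by $B$. Both statements hold within
  the class of commutative algebras $(\eps=1)$ and within the class of
  anticommutative algebras $(\eps=-1)$.
\end{prop}
\begin{proof}
  If $a\notin K$, then $\Rel(M\oplus M_a)=\Rel(M)$ by (\ref{sum}) and
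  Proposition \ref{nohalt}. Proposition \ref{forward} gives the second
  condition, which implies the third.

  If $a\in K$, take $w$ as in Proposition \ref{halt}. In $M_a$ we have
  $u'b(x')w=\xi_*(x')\,uw\neq0$. By Proposition \ref{backward}, the
  third condition fails.

  Since $B$ is a subalgebra of $A_a$, over an infinite field the second
  condition holds if and only if $A_a$ lies in the variety generated by
  $B$.
\end{proof}

\begin{rema}
  For structure constants in the prime field, the identities of each
  degree are computable by linear algebra, so inequivalence is
  recursively enumerable. PI-equivalence of such algebras over an
  infinite field is therefore $\Pi^0_1$-complete. Over a finite field,
  the usual identities can be compared algorithmically, but the
  multilinear ones cannot.
\end{rema}

\section{Diophantine systems}
\label{sec-dioph}

In this section, $k$ has characteristic zero.

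\subsection{The systems $M(t)$}

Let $S_1,\dots,S_d$ be the shift operators on functions $\NN^d\to k$.
For $n\in\NN^d$, write $S^n=\prod S_i^{n_i}$ and $|n|=\sum n_i$. Let
$D$ be a finite-dimensional space of functions that is stable under
shifts and contains the constants. Let $F\in D$ take integer values,
and assume that no $S^nF$ is constant.

Let $N$ have coordinates $\xi_*,\xi_1,\dots,\xi_d$. For $t\in k$,
define a system
\begin{equation*}
  M(t)=ku'\oplus ku\oplus D\oplus ko
\end{equation*}
with the $r=d+3$ letters $b,s,\ell_1,\dots,\ell_d,c$. For
$\varphi\in D$, we put
\begin{equation*}
  u'b=\xi_*u,\qquad us=\xi_*\,(t-F),\qquad
  \varphi\ell_i=\xi_i\,S_i\varphi,\qquad
  \varphi c=\xi_*\,\varphi(0)\,o.
\end{equation*}
Let $B(t)=\Alg(M(t))$. These algebras form a pencil: they have the same
underlying space, and their product is an affine function of $t$.

\begin{prop}
  \label{dioph}
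  We have $\Rel(M(1/2))\subset\Rel(M(t))$ for all $t$. The two ideals
  agree in every length that is not of the form $|n|+2$ or $|n|+3$ with
  $F(n)=t$. If $F(n)=t$, then $B(t)$ has a multilinear identity of
  degree greater than $|n|$ that fails in $B(1/2)$.
\end{prop}
\begin{proof}
  The action of $\FF$ on $D\oplus ko$ does not depend on $t$. For a
  monomial $\mu$, let $n(\mu)\in\NN^d$ be the list of its total degrees
  in the $\xi_1(x),\dots,\xi_d(x)$. For $v\in\{u,u'\}$ and $w\in\FF$,
  we have
  \begin{equation*}
    vw=\rho_v(w)
    +\sum_\mu\alpha_{v,\mu}(w)\,\mu\,S^{n(\mu)}(t-F)
    +\sum_\mu\beta_{v,\mu}(w)\,\big(t-F(n(\mu))\big)\,\mu\,o.
  \end{equation*}
  Here $\rho_v(w)$ is the component along $u'$ and $u$. The scalars
  $\alpha_{v,\mu}(w)$ and $\beta_{v,\mu}(w)$ are the sums of the
  coefficients of the words of $w$ that have monomial $\mu$ and shape
  $s\ell\cdots\ell$ and $s\ell\cdots\ell c$ respectively, preceded by
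  $b$ if $v=u'$. None of these three depends on $t$.

  The functions $S^n(t-F)$ are nonzero. So $\Rel(M(t))$ is defined by
  conditions independent of $t$, together with the conditions
  $\beta_{v,\mu}=0$ for those $\mu$ with $F(n(\mu))\neq t$. For
  $t=1/2$, all of them are imposed. The form $\beta_{v,\mu}$ involves
  only words of length $|n(\mu)|+2$ if $v=u$, and $|n(\mu)|+3$ if
  $v=u'$. This proves the first two assertions.

  If $F(n)=t$, let $w$ be the word $s\,\ell_1^{n_1}\cdots\ell_d^{n_d}c$
  with distinct variables in all its letters. Then $w\in\Rel(M(t))$,
  while $u'b(x')w\neq0$ in $M(1/2)$. Proposition \ref{backward}
  applies.
\end{proof}

\subsection{A pencil of algebras}

\begin{prop}
  \label{pencil}
  There is a pencil $B(t)$ of finite-dimensional algebras, defined over
  $\QQ$ and satisfying $yx=\eps xy$, such that for $a\in\NN$ the
  algebras $B(a)$ and $B(1/2)$ are PI-equivalent if and only if
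  $a\notin K$.
\end{prop}
\begin{proof}
  By the Davis--Putnam--Robinson--Matiyasevich theorem
  \cite{matiyasevich}, there is an integer polynomial $G$ such that
  $a\in K$ if and only if $G(a,n_2,\dots,n_d)=0$ has a solution in
  natural numbers. Following Putnam \cite{putnam}, put
  \begin{equation*}
    F(n)=(n_1+1)\big(1-G(n)^2\big)-1.
  \end{equation*}
  Then $F(n)=n_1$ if $G(n)=0$, and $F(n)<0$ otherwise. So the set of
  nonnegative values of $F$ is $K$, and in particular $F$ is not
  constant. Let $D$ be the space of polynomials of degree at most
  $\deg F$.

  If $a\notin K$, Proposition \ref{dioph} gives
  $\Rel(M(a))=\Rel(M(1/2))$, and the algebras are PI-equivalent by
  Proposition \ref{forward}. If $a\in K$, they are not, by the last
  assertion of Proposition \ref{dioph}.
\end{proof}

\begin{rema}
  The algebras of a given dimension that satisfy the identities of a
  fixed algebra form a Zariski closed set, so they are recognized by
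  finitely many equations. The dimensions in Proposition \ref{main}
  must therefore be unbounded. In Proposition \ref{pencil}, every
  $B(a)$ lies in the variety of the fixed algebra $B(1/2)$, and it is
  the opposite inclusion that is undecidable.
\end{rema}

\section{Matrix algebras}
\label{sec-matrix}

The field $k$ is again arbitrary, and may be finite. The counter systems
extend to positive characteristic the undecidability result of
\cite{BBL} recalled in the introduction.

For a system $M'$ with the letters of Section 2, let $\Lambda(M')$ be
the unital associative $k$-algebra generated by its letters evaluated at
a single generic vector. It is a finitely generated subalgebra of the
algebra of matrices over $k[\xi_*,\xi_0,\dots,\xi_d]$. It is connected
graded and generated in degree one.

\begin{prop}
  \label{matrix}
  The algebras $\Lambda(M\oplus M_a)$ and $\Lambda(M)$ are isomorphic if
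  and only if $a\notin K$. Hence, over every field, the isomorphism
  problem for finitely generated subalgebras of matrix algebras over a
  polynomial ring is undecidable, even when one of them is fixed.
\end{prop}
\begin{proof}
  Restriction to $M$ is a graded surjection
  $\Lambda(M\oplus M_a)\to\Lambda(M)$. If $a\notin K$, it is injective
  by Proposition \ref{nohalt}.

  If $a\in K$, identify all variables in the element $w$ of Proposition
  \ref{halt}. The result is zero on $M$ and sends $u\in M_a$ to
  $\xi_*\xi_0^p\,o$. So the two algebras have different Hilbert series.
  By a theorem of Bell and Zhang \cite{BZ}, two connected graded
  algebras that are finitely generated in degree one and isomorphic as
  algebras are isomorphic as graded algebras. Hence ours are not
  isomorphic.
\end{proof}

\section{Codimensions and Hilbert series}

Let $k$ have characteristic zero. The codimension $c_n(A)$ is the
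dimension of the space of multilinear polynomials in $n$ variables
modulo $\Id(A)$. Let $h_{m,n}(A)$ be the dimension of the part of
degree $n$ of the relatively free algebra of rank $m$ in the variety of
$A$.

A sequence is holonomic if it satisfies a nonzero linear recurrence with
polynomial coefficients. Holonomic sequences form a vector space, which
contains the coefficient sequences of all algebraic series
\cite[Ch.~6]{stanley}. For associative $A$, the Hilbert series
$\sum_n h_{m,n}(A)x^n$ is rational \cite{belov}.

\begin{prop}
  There is a finite-dimensional algebra $A$ over $\QQ$, satisfying
  $yx=\eps xy$, whose codimension sequence is not holonomic. There are
  also such an algebra $A$ and an integer $m$ for which the sequence
  $h_{m,n}(A)$ is not holonomic; its Hilbert series is then
  transcendental.
\end{prop}
\begin{proof}
  Apply Section \ref{sec-dioph} with $d=2$, with $D$ spanned by $1$,
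  $n_1$ and $16^{n_2}$, and with $F=n_1-16^{n_2}$. Then $r=5$. By
  Propositions \ref{forward} and \ref{dioph},
  $\Id(B(1/2))\subset\Id(B(0))$. Let $m$ be the common dimension of the
  two algebras, and put
  \begin{equation*}
    \delta_n=c_n(B(1/2))-c_n(B(0)),\qquad
    \delta'_n=h_{m,n}(B(1/2))-h_{m,n}(B(0)).
  \end{equation*}

  The function $F$ has infinitely many zeros, so $\delta_n\neq0$ for
  infinitely many $n$ by Proposition \ref{dioph}. A multilinear
  polynomial that is not an identity of $B(1/2)$ is nonzero on some
  tuple of basis vectors. Identifying the variables that receive the
  same vector, we see that $\delta_n\neq0$ implies $\delta'_n\neq0$.

  The ideals $\Rel(M(0))$ and $\Rel(M(1/2))$ can differ only in the
  lengths $16^e+e+2$ and $16^e+e+3$, for $e\in\NN$. By (\ref{length}),
  both $\delta_n$ and $\delta'_n$ vanish unless
  \begin{equation*}
    16^e\leq n\leq15\,(16^e+e+3)+1
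  \end{equation*}
  for some $e$. The gaps between these intervals have lengths tending
  to infinity.

  A holonomic sequence with arbitrarily long runs of zeros is
  eventually zero, because the leading coefficient of its recurrence
  has finitely many roots. So neither $\delta_n$ nor $\delta'_n$ is
  holonomic. Each assertion therefore holds for at least one of $B(0)$
  and $B(1/2)$.
\end{proof}

\bigskip

The table below collects the status of the decision problems
considered here. Structure constants and matrix coefficients are taken
in the prime field.

\bigskip

\noindent
\begin{tabular}{|p{4.3cm}|p{3.3cm}|p{3.3cm}|}
  \hline
  & $k$ finite & $k$ infinite\\
  \hline
  Same identities & decidable \cite{kalicki}
  & undecidable (Prop.~\ref{main})\\
  \hline
  Same multilinear identities & undecidable (Prop.~\ref{main})
  & undecidable (Prop.~\ref{main})\\
  \hline
  Same identities, in one suitable fixed dimension
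  & finitely many cases
  & undecidable in characteristic $0$ (Prop.~\ref{pencil})\\
  \hline
  Isomorphism of finitely generated matrix algebras over a polynomial
  ring & undecidable (Prop.~\ref{matrix})
  & undecidable (Prop.~\ref{matrix}; \cite{BBL} in characteristic $0$)\\
  \hline
\end{tabular}

\end{document}
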